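\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate,natbib}
\usepackage[margin=1.2in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Rationally Inattentive Statistical Discrimination:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Echenique and Li show that a principal who pays for attention may treat identical agents differently in equilibrium, and may earn the most when he does. We give a short, self-contained proof of their two main theorems. Profits are ranked by one chain of inequalities, without computing any revenue or attention cost. Incentives are governed by a single function, which each agent divides by the variance of his or her own productivity. The argument also puts the equilibrium thresholds and the regularity condition in closed form.
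\end{abstract}

\section{Introduction}

We give a short proof of the main results of \citet{EL}, hereinafter EL.\footnote{Result numbers, and all comparisons with EL's proofs, refer to the arXiv version of their paper.} In their model, two identical agents compete for a promotion, and a principal decides how much to learn about them. The model joins two explanations of statistical discrimination: self-fulfilling beliefs about investment \citep{Arrow}, and unequal information about groups \citep{Phelps}.

EL's Theorem 1 says which effort profiles arise in equilibrium at each value $\lambda$ of the cost of attention. Their Theorem 2 says when the principal's favorite equilibrium is discriminatory. The following table summarizes both.
\begin{center}
\begin{tabular}{llll}
\hline
Who works & Treatment & Equilibrium when & Profit\\ \hline
Both agents & impartial & $\lambda\le\lambda^*$ & highest\\
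One agent & discriminatory & $\ul\lambda\le\lambda\le\ol\lambda$ & intermediate\\
Neither agent & impartial & $\lambda\ge\lambda^*$ & lowest\\ \hline
\end{tabular}
\end{center}

The original proof starts from published characterizations of optimal attention, and orders the thresholds by differentiating a ratio of rational functions. To rank profits, it computes revenue and mutual information for each profile and differentiates both in the cost parameter. It then combines a single-crossing argument with an evaluation at each end of the parameter range.

Three observations replace these steps. First, the principal's problem reduces to maximizing $A\ln z+B\ln(1-z)$ over one number $z$. The reduction is a known variational formula, which we prove in a few lines. Second, the first-order condition of this problem makes each agent's return to effort equal to a common quantity divided by the variance of that agent's productivity. Theorem 1 follows. Third, the variational formula writes profit as a maximum of functions that are monotone in both agents' efforts. Theorem 2 follows, and the trade-off between revenue and attention cost never has to be examined.

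The only outside facts we use are the data-processing inequality and the nonnegativity of relative entropy. Appendix \ref{sec:proofs} contains all proofs.

\section{Model}

The model is EL's. Each agent $i\in\{m,w\}$ either \emph{works}, choosing $\mu_i=\ol\mu$ at cost $C\in(0,1/2)$, or \emph{shirks}, choosing $\mu_i=\ul\mu$ at no cost. Here $0<\ul\mu<\ol\mu<1$. Productivities $\theta_m,\theta_w\in\{0,1\}$ are independent, with $\Pr(\theta_i=1)=\mu_i$. We write $\bm\mu=(\mu_m,\mu_w)$ and $\bm\theta=(\theta_m,\theta_w)$.

The principal picks a signal about $\bm\theta$, with values in a finite set of at least two elements, together with a possibly random map from signal values to the agent he promotes. The promoted agent receives $1$. The principal's \emph{profit} is the expected productivity of that agent, less $\lambda>0$ times the mutual information between $\bm\theta$ and the signal. All three players move at once. An \emph{equilibrium} is a Bayes Nash equilibrium in which efforts are pure.

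\section{Results}

We fix terminology, state the two theorems, and then present the three lemmas from which they follow.

\subsection{Preliminaries}

A strategy of the principal induces a \emph{rule} $\pi:\{0,1\}^2\to[0,1]$, where $\pi(\bm\theta)$ is the probability that $m$ is promoted. Revenue and the agents' payoffs depend on the strategy only through its rule. By the data-processing inequality, the decision has no more mutual information with $\bm\theta$ than the signal from which it is drawn. The cheapest way to implement a rule is therefore to use the decision itself as the signal. As in EL, we identify the principal's strategy with its rule, and uniqueness is understood in this sense.

\begin{definition}
A rule is \emph{impartial} if $\pi(\theta_m,\theta_w)=1-\pi(\theta_w,\theta_m)$ in every state, and \emph{discriminatory} if not. An equilibrium takes the name of its rule.
\end{definition}

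Optimal rules will turn out to depend only on $\theta_m-\theta_w$, and for such rules this is EL's definition. By symmetry we consider only profiles with $\mu_m\ge\mu_w$. Let $c=C/(\ol\mu-\ul\mu)$.

\begin{assumption}\label{as}
(i) $\ol\mu+\ul\mu>1$, and (ii) $c<\ol\mu(1-\ol\mu)/(\ol\mu+\ul\mu-2\ol\mu\,\ul\mu)$.
\end{assumption}

\subsection{Main results}

\begin{theorem}[Echenique and Li]\label{thm1}
Under Assumption \ref{as}, there are thresholds $0<\ul\lambda<\ol\lambda<\infty$ and $0<\lambda^*<\infty$ with the following properties.
\begin{enumerate}[(i)]
\item There is an impartial equilibrium for every $\lambda$, and exactly one if $\lambda\ne\lambda^*$. Both agents work in it if $\lambda<\lambda^*$, and both shirk if $\lambda>\lambda^*$.
\item Discriminatory equilibria exist precisely when $\lambda\in[\ul\lambda,\ol\lambda]$. For each such $\lambda$, exactly one of them has the effort profile $(\ol\mu,\ul\mu)$.
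\item We have $\ul\lambda<\lambda^*$. Moreover, $\lambda^*<\ol\lambda$ if and only if
\begin{equation}\label{reg}
4c^2(2\ol\mu-1)(\ol\mu+\ul\mu-2\ol\mu\,\ul\mu)>\ol\mu-\ul\mu .
\end{equation}
\end{enumerate}
\end{theorem}

EL state the condition in Part (iii) as $\ul\mu>1/2$ together with an inequality involving an implicitly defined root. The appendix recalls their condition and shows that it is equivalent to \eqref{reg}.

\begin{theorem}[Echenique and Li]\label{thm2}
Suppose that Assumption \ref{as} holds and $\lambda^*<\ol\lambda$. The equilibrium with the highest profit is discriminatory precisely when $\lambda\in(\lambda^*,\ol\lambda]$.
\end{theorem}

\subsection{Analysis}

\paragraph{Notations.} Let $\gamma=e^{1/\lambda}$ and $t=(\gamma-1)/(\gamma+1)$. The inverse relation
\[
\lambda=\Lambda(t):=\Big(\ln\frac{1+t}{1-t}\Big)^{-1}
\]
is a decreasing bijection from $(0,1)$ to $(0,\infty)$. Let $v(\mu)=\mu(1-\mu)$ be the variance of productivity, and put $\ol v=v(\ol\mu)$ and $\ul v=v(\ul\mu)$. For a profile $\bm\mu\in(0,1)^2$ with $\mu_m\ge\mu_w$, define
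\[
A=\mu_m(1-\mu_w),\quad B=\mu_w(1-\mu_m),\quad s=A+B,\quad d=A-B=\mu_m-\mu_w .
\]
Thus $A$ and $B$ are the probabilities of the states $(1,0)$ and $(0,1)$. For $q\in[0,1]$, define
\[
Z_q(\bm\theta)=q\gamma^{\theta_m}+(1-q)\gamma^{\theta_w},\qquad
\pi_q(\bm\theta)=\frac{q\gamma^{\theta_m}}{Z_q(\bm\theta)},\qquad
G(q;\bm\mu)=\lambda\,\E_{\bm\mu}\ln Z_q(\bm\theta).
\]
The rule $\pi_q$ promotes $m$ with probability $q$ in a tie. It is impartial exactly when $q=1/2$.

\paragraph{Best response functions.} Let $V(\bm\mu)$ be the principal's maximal profit against $\bm\mu$.

\begin{lemma}\label{lem1}
The unique maximizer of $G(\cdot\,;\bm\mu)$ on $[0,1]$ is
\[
q^*=\min\Big\{1,\ \frac12+\frac{d}{2st}\Big\}.
\]
The unique optimal rule is $\pi_{q^*}$, and $V(\bm\mu)=G(q^*;\bm\mu)$.
\end{lemma}

In particular, the optimal rule is impartial if and only if efforts are equal.

Given a rule and the rival's effort, let $R_i$ be the amount by which $i$'s probability of promotion is higher when $\theta_i=1$ than when $\theta_i=0$. Working raises the probability of promotion by $(\ol\mu-\ul\mu)R_i$. So working is a best response when $R_i\ge c$, and shirking is one when $R_i\le c$.

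\begin{lemma}\label{lem2}
Under the optimal rule for $\bm\mu$, each agent $i$ has
\[
R_i=\frac{K(t)}{v(\mu_i)},\qquad\text{where}\quad K(t)=\frac14\max\Big\{0,\ st-\frac{d^2}{st}\Big\}.
\]
\end{lemma}

\paragraph{Equilibrium construction.} With equal efforts, $d=0$ and $s=2v(\mu_i)$, so that $R_m=R_w=t/2$. With unequal efforts, the two returns differ only through the variances. Lemmas \ref{lem1} and \ref{lem2} therefore list all equilibria:
\begin{equation}\label{list}
\begin{aligned}
(\ol\mu,\ol\mu)\ \text{is sustained}&\iff t\ge 2c,\\
(\ul\mu,\ul\mu)\ \text{is sustained}&\iff t\le 2c,\\
(\ol\mu,\ul\mu)\ \text{is sustained}&\iff c\,\ol v\le K(t)\le c\,\ul v .
\end{aligned}
\end{equation}
In the last line, $K$ is computed at $(\ol\mu,\ul\mu)$.

\paragraph{Equilibrium profit.} For fixed $q$, the quantity $\ln Z_q$ is nondecreasing in both productivities. This is what drives the last lemma, which does not need Assumption \ref{as}.

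\begin{lemma}\label{lem3}
For every $\lambda>0$, we have $V(\ul\mu,\ul\mu)<V(\ol\mu,\ul\mu)<V(\ol\mu,\ol\mu)$.
\end{lemma}

\section{Implication and discussion}

\paragraph{Explicit thresholds.} For $k>0$, the equation $K(t)=k$ is a quadratic in $st$, with solution $\tau(k)=(2k+\sqrt{4k^2+d^2})/s$. Taking $s$ and $d$ at $(\ol\mu,\ul\mu)$, we obtain
\[
\lambda^*=\Lambda(2c),\qquad \ul\lambda=\Lambda(\tau(c\,\ul v)),\qquad \ol\lambda=\Lambda(\tau(c\,\ol v)).
\]

\paragraph{Role of the assumptions.} Assumption \ref{as}(i) says that $\ol v<\ul v$. An agent who works then has the smaller variance, and hence the larger return to effort. Assumption \ref{as}(ii) says that $c\,\ul v<K(1)$, so that the disfavored agent also wants to work when attention is nearly free.

EL check numerically that their conditions are compatible. An exact example is $\ol\mu=3/4$, $\ul\mu=2/3$, $C=1/30$. Here $c=2/5$, Assumption \ref{as}(ii) reads $2/5<9/20$, and \eqref{reg} reads $2/15>1/12$.

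\paragraph{Mixed strategies.} EL's Online Appendix leaves open how equilibria with random effort compare in profit with the others. Independent randomization simply yields a profile in $[\ul\mu,\ol\mu]^2$, to which Lemmas \ref{lem1} and \ref{lem2} apply. This gives a partial answer.

\begin{proposition}\label{prop}
Under the hypotheses of Theorem \ref{thm2}, let $\lambda\le\ol\lambda$. No equilibrium with independently randomized efforts is more profitable than the best equilibrium with pure efforts.
\end{proposition}

\section{Related literature}

\paragraph{Statistical discrimination.} The model and both theorems are due to EL, whose proof is the only earlier one we know. Their Lemma 1 contains the optimal rule in other coordinates, including the relation $AX=BY$ that we use below, and their Lemma 2 contains the incentive constraints. What we add is the variance form of these constraints, the resulting comparison of thresholds, and the ranking of profits by monotonicity. EL also compare attention costs across profiles and study quotas. Those results are not needed for the two theorems, and we do not revisit them.

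\paragraph{Rational inattention.} The mutual information cost comes from \citet{Sims}. The logit rule and the formula $V=\max_qG$ are due to \citet[Theorem 1 and Lemma 2]{MM}; see also \citet{CDL} and, for binary decisions, \citet{Yang}. Our derivation of the formula is the standard one from rate-distortion theory \citep{Blahut}, and the two inequalities we take as given are in \citet[Chapter 2]{CT}. Maximizing $A\ln z+B\ln(1-z)$ is the betting problem of \citet{Kelly}. \citet{RSS} establish the general equivalence between rational inattention and growth-optimal portfolio choice, and \citet{Whitmeyer} uses it for comparative statics with two actions.

\appendix
\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

Expanding the definitions gives
\begin{equation}\label{ids}
AB=v(\mu_m)v(\mu_w),\qquad s=2v(\mu_m)+d(2\mu_m-1)=2v(\mu_w)-d(2\mu_w-1).
\end{equation}
The function $K$ is continuous on $(0,1]$ and vanishes for $t\le d/s$. Both $K(t)$ and $K(t)/t$ are strictly increasing on $[d/s,1]$ when $d>0$, and $K(t)/t$ is constant when $d=0$. Since $s^2-d^2=4AB$,
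\begin{equation}\label{Kbound}
K(t)/t\le K(1)=v(\mu_m)v(\mu_w)/s .
\end{equation}

\subsection{Proofs of the lemmas}

\paragraph{Proof of Lemma \ref{lem1}.} \emph{Maximizing $G$.} Put $z=\frac12+(q-\frac12)t$. Then
\[
Z_q(1,0)=(\gamma+1)z,\qquad Z_q(0,1)=(\gamma+1)(1-z),
\]
while in a tie $Z_q$ does not depend on $q$. Up to an additive constant, $G$ is therefore $\lambda[A\ln z+B\ln(1-z)]$. This is strictly concave, with its peak at $z=A/s$, that is, at $q=\frac12+\frac{d}{2st}$. So $q^*$ is the unique maximizer on $[0,1]$.

The rule $\pi_q$ equals $q$ in a tie, and its increments in the other two states are
\[
X:=\pi_q(1,0)-q=\frac{tq(1-q)}{z},\qquad Y:=q-\pi_q(0,1)=\frac{tq(1-q)}{1-z}.
\]
At $q=q^*$, either $(z,1-z)=(A/s,B/s)$ or $q^*=1$. In both cases
\begin{equation}\label{key}
AX=BY=st\,q^*(1-q^*)=K(t).
\end{equation}
In particular, the mean of $\pi_{q^*}$ is $q^*+AX-BY=q^*$.

\emph{Comparing with all rules.} Let $\pi$ be any rule, and let $q=\E\pi$ be its mean. Write $(\pi^m,\pi^w)=(\pi,1-\pi)$, and likewise for $q$ and $\pi_q$. Every state has positive probability, so $\pi^i(\bm\theta)>0$ implies $q^i>0$. In that case $\theta_i+\lambda\ln q^i=\lambda\ln Z_q+\lambda\ln\pi_q^i$. Omitting terms with $\pi^i=0$, the profit from $\pi$ is thus
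\[
\E\sum_i\pi^i\Big(\theta_i-\lambda\ln\frac{\pi^i}{q^i}\Big)
=G(q;\bm\mu)-\lambda\,\E\sum_i\pi^i\ln\frac{\pi^i}{\pi_q^i}.
\]
In each state the last sum is a relative entropy. It is nonnegative, and zero only if $\pi=\pi_q$ in that state. Profit is therefore at most $G(q^*;\bm\mu)$, with equality if and only if $q=q^*$ and $\pi=\pi_{q^*}$. The rule $\pi_{q^*}$ meets both requirements. \qed

\paragraph{Proof of Lemma \ref{lem2}.} Condition on the rival's productivity and apply \eqref{key}:
\begin{align*}
R_m&=(1-\mu_w)X+\mu_wY=\frac{AX}{\mu_m}+\frac{BY}{1-\mu_m}=\frac{K(t)}{v(\mu_m)},\\
R_w&=\mu_mX+(1-\mu_m)Y=\frac{AX}{1-\mu_w}+\frac{BY}{\mu_w}=\frac{K(t)}{v(\mu_w)}. \tag*{\qed}
\end{align*}

\paragraph{Proof of Lemma \ref{lem3}.} Since $\ln Z_q$ is nondecreasing in each $\theta_i$, the function $G(q;\bm\mu)$ is nondecreasing in each $\mu_i$. By Lemma \ref{lem1}, its unique maximizer in $q$ is $1/2$ when efforts are equal, and is some $q^*>1/2$ at $(\ol\mu,\ul\mu)$. Hence
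\[
G(\tfrac12;\ul\mu,\ul\mu)\le G(\tfrac12;\ol\mu,\ul\mu)<G(q^*;\ol\mu,\ul\mu)\le G(q^*;\ol\mu,\ol\mu)<G(\tfrac12;\ol\mu,\ol\mu).
\]
The first, third and fifth terms are the three values of $V$. \qed

\subsection{Proofs of the theorems and the proposition}

\paragraph{Proof of Theorem \ref{thm1}.} By Lemma \ref{lem1}, each effort profile is sustained by at most one rule, and that rule is impartial exactly when efforts are equal. It remains to read off \eqref{list}. Take $A,B,s,d,K$ at $(\ol\mu,\ul\mu)$.

Assumption \ref{as}(i) gives $\ul v-\ol v=d(\ol\mu+\ul\mu-1)>0$. It also gives $\ol\mu>1/2$, so $2\ol v<s$ by \eqref{ids}. Assumption \ref{as}(ii) says that $c<\ol v/s$. Together with \eqref{Kbound}, these facts yield
\[
0<2c<1\qquad\text{and}\qquad 0<c\,\ol v<c\,\ul v<K(1).
\]

\noindent Part (i): Set $\lambda^*=\Lambda(2c)$ and apply the first two lines of \eqref{list}.

\smallskip
\noindent Part (ii): There are unique $t_1<t_2$ in $(0,1)$ with $K(t_1)=c\,\ol v$ and $K(t_2)=c\,\ul v$. The third line of \eqref{list} holds exactly for $t\in[t_1,t_2]$. Set $\ul\lambda=\Lambda(t_2)$ and $\ol\lambda=\Lambda(t_1)$.

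\smallskip
\noindent Part (iii): By \eqref{Kbound}, $K(2c)\le c\,\ul v\,(2\ol v/s)<c\,\ul v$. So $2c<t_2$, that is, $\ul\lambda<\lambda^*$. Similarly,
\[
\lambda^*<\ol\lambda\iff K(2c)>c\,\ol v\iff 4c^2s(s-2\ol v)>d^2 .
\]
The last inequality is \eqref{reg}, because $s-2\ol v=d(2\ol\mu-1)$. \qed

\paragraph{Equivalence of \eqref{reg} with EL's condition.} Keep the same notation. EL require that $\ul\mu>1/2$ and $c>g(\hat\gamma)$, where $\hat\gamma>A/B$ is the root of $g=\psi$ and
\[
g(\gamma)=\frac{\gamma-1}{2(\gamma+1)},\qquad
\psi(\gamma)=\frac{(\gamma A-B)(\gamma B-A)}{(\gamma^2-1)\,s\,\ol v}.
\]
Substituting $\gamma=(1+t)/(1-t)$ gives $g=t/2$ and $\psi=K(t)/\ol v$ for $t\ge d/s$. The root therefore corresponds to the point $\hat t$ at which the increasing function $K(t)/t$ reaches $\ol v/2$. Such a point exists in $(0,1)$ if and only if $K(1)>\ol v/2$. By \eqref{Kbound} and \eqref{ids}, this means $2\ul v>s$, that is, $\ul\mu>1/2$. So EL's condition says that $\hat t$ exists and is less than $2c$. This is equivalent to $K(2c)>c\,\ol v$, and hence to \eqref{reg}. \qed

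\paragraph{Proof of Theorem \ref{thm2}.} Use Lemma \ref{lem3}. If $\lambda\le\lambda^*$, the impartial equilibrium in which both agents work exists and is strictly the most profitable. If $\lambda^*<\lambda\le\ol\lambda$, a discriminatory equilibrium exists because $\ul\lambda<\lambda^*$. It is strictly more profitable than the only impartial equilibrium, in which both agents shirk. If $\lambda>\ol\lambda$, no equilibrium is discriminatory. \qed

\paragraph{Proof of Proposition \ref{prop}.} Consider an equilibrium that induces $\bm\mu\in[\ul\mu,\ol\mu]^2$, with $\mu_m\ge\mu_w$. The function $V=\max_qG$ is nondecreasing in each $\mu_i$, which settles the case $\lambda\le\lambda^*$. Suppose that $\lambda^*<\lambda\le\ol\lambda$, so that $t<2c$. As shown above, $\lambda^*<\ol\lambda$ implies $\ul\mu>1/2$. Hence $s\ge2v(\mu_m)$ at $\bm\mu$, by \eqref{ids}. Lemma \ref{lem2} and \eqref{Kbound} give $R_w\le t\,v(\mu_m)/s\le t/2<c$. So $w$ shirks for sure, and profit is at most $V(\ol\mu,\ul\mu)$, which the pure discriminatory equilibrium attains. \qed

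\end{document}
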